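\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newtheorem{Remark}[Theorem]{\sc Remark}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\D}{\mathbb D}\newcommand{\T}{\mathbb T}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\begin{document}

\title[Similarity and quasi-similarity of contractions]{Similarity and quasi-similarity of contractions in terms of their characteristic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

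\begin{abstract}
We determine when two completely non-unitary contractions on separable Hilbert spaces are similar. This happens exactly when their characteristic functions, extended by identity blocks, are equivalent through invertible bounded analytic functions which satisfy a dimension condition on the unit circle. For contractions with finite defect indices we also find a complete set of quasi-similarity invariants. Each such contraction has a Jordan model
\[
S^{(p)}\oplus S(\theta_1)\oplus\cdots\oplus S(\theta_r)\oplus U\oplus S^{*(q)},
\]
with which it shares, up to isomorphism, its lattices of invariant and of hyperinvariant subspaces. For matrix polynomial characteristic functions both classifications reduce to finite lists of numbers.
\end{abstract}

\maketitle

\section{Introduction}

A completely non-unitary (c.n.u.) contraction is determined up to unitary equivalence by its characteristic function \cite[Chapter VI]{NF}. Canonical forms, however, usually exist only up to similarity or quasi-similarity, and it is an old problem to decide from two characteristic functions whether the contractions are related in one of these ways (see \cite{Kr}, \cite{NF1}, \cite{VM} and \cite{BMPV}). For polynomial characteristic functions, Foias and Sarkar \cite{FS} found a triangular form with a shift, a nilpotent operator and a co-shift on the diagonal, and extracted some invariants from it. Here we solve the similarity problem for all c.n.u.\ contractions, and the quasi-similarity problem for all those with finite defect indices.

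We first fix the terminology. Hilbert spaces are complex and separable. We write $T\approx T'$ for similarity, and $T\prec T'$ if $ZT=T'Z$ for a quasi-affinity $Z$, that is, an injective operator with dense range. Quasi-similarity, $T\sim T'$, means that $T\prec T'$ and $T'\prec T$. For a contraction $T$, put $D_T=(I-T^*T)^{1/2}$ and $\cD_T=\overline{\operatorname{ran}}\,D_T$. The characteristic function is
\[
\Theta_T(z)=\big[-T+zD_{T^*}(I-zT^*)^{-1}D_T\big]\big|_{\cD_T}\colon \cD_T\to\cD_{T^*},\qquad z\in\D,
\]
and $\dim\cD_T$, $\dim\cD_{T^*}$ are the defect indices. For any contractive analytic function $\Theta$ and almost every $\zeta\in\T$, put
\[
\Delta(\zeta)=(I-\Theta(\zeta)^*\Theta(\zeta))^{1/2},\qquad \cR(\zeta)=\overline{\operatorname{ran}}\,\Delta(\zeta),\qquad \rho(\zeta)=\dim\cR(\zeta).
\]
The same objects for a second function $\Theta'$ carry primes. An \emph{equivalence} between $\Theta$ and $\Theta'$ is a pair $(X,Y)$ of bounded analytic operator functions, with bounded analytic inverses, such that $X\Theta=\Theta'Y$.

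Let $\Lambda$ be the Smirnov class, the ring of quotients $f/g$ with $f,g\in H^\infty$ and $g$ outer. Its units are the outer functions. For an $m\times n$ matrix $\Theta$ of rank $r$ over $\Lambda$ we put $p=m-r$ and $q=n-r$. We denote by $d_k$ the greatest common inner divisor of its $k\times k$ minors, with $d_0=1$. The inner functions $\theta_k=d_k/d_{k-1}$, $1\le k\le r$, are its \emph{invariant factors}. A matrix is \emph{nonsingular} if it is square and its determinant is not identically zero.

Our results are as follows. Let $T,T'$ be c.n.u.\ contractions with characteristic functions $\Theta,\Theta'$.

\smallskip
(A) \emph{$T\approx T'$ if and only if there is an equivalence between $\Theta\oplus I_{\ell^2}$ and $\Theta'\oplus I_{\ell^2}$ satisfying the dimension condition \eqref{bal} below.} If $I-T^*T$ is of trace class, that condition just says that $\rho=\rho'$ a.e. If the defect indices are finite, one needs only the identity block which makes the sizes agree.

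\smallskip
(B) \emph{If the defect indices are finite, then $T\sim T'$ if and only if}
\begin{enumerate}
\item[(B1)] \emph{$\rho=\rho'$ a.e.,}
\item[(B2)] \emph{$\Theta$ and $\Theta'$ have the same nonconstant invariant factors, and}
\item[(B3)] \emph{$\Theta\oplus\Xi$ and $\Theta'\oplus\Xi'$ are equivalent over $\Lambda$ for some nonsingular matrices $\Xi,\Xi'$.}
\end{enumerate}

\smallskip
(C) \emph{If $T$ has finite defect indices, then its lattices of invariant and of hyperinvariant subspaces are isomorphic to those of its Jordan model}
\begin{equation}\label{jordan}
J=S^{(p)}\oplus S(\theta_1)\oplus\cdots\oplus S(\theta_r)\oplus U\oplus S^{*(q)}.
\end{equation}
Here $S^{(p)}$ is the unilateral shift of multiplicity $p$, $S(\theta)$ is the compressed shift on $H^2\ominus\theta H^2$, and $U$ is the absolutely continuous unitary operator with multiplicity function $\rho-q$. We also determine when $T\sim J$.

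\smallskip
Several cases of these statements are known. Similarity was characterized for scalar functions in \cite{Kr} and \cite{NF1}, and similarity to a unitary operator or an isometry was characterized by Sz.-Nagy and Foias (see \cite[Chapter IX]{NF} and \cite{NF3}). For nonsingular $\Theta$, condition (B3) is vacuous and (B) is the classical Jordan model theory (\cite{MN}, \cite{Wu}, \cite{B}). For rectangular inner functions, the model of \cite{NF2} classifies only up to a relation weaker than quasi-similarity. Vasyunin and Makarov \cite{VM} classified the $C_{10}$ contractions whose finite defect indices differ by one; a generalization by Popescu, which we have not been able to consult, is quoted in \cite{G4}. Bermudo, Mancera, Pa\'ul and Vasyunin \cite{BMPV} asked whether quasi-similarity can be characterized through characteristic functions, and answered the question for $2\times1$ matrices. They have also studied singular $2\times2$ matrices. Lattice isomorphisms as in (C) were obtained by Gamal' for weak contractions \cite{G1} and for a class of $C_{\cdot0}$ contractions (\cite{G2}, \cite{G3}). Her classes allow certain infinite defects, but no co-shift part.

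The proof of (A) applies Schanuel's lemma to the functional model, regarded as a projective resolution (compare \cite{CCFW}). The proofs of (B) and (C) use Nordgren's diagonalization \cite{No}, coprime pairs in the spirit of Fuhrmann \cite{Fu}, and a variant of the pseudosimilarity of Kapustin and Lipin \cite{KL}.

Section 2 contains an example which explains the form of (B3). In Section 3 we prove (A). Section 4 develops the algebra needed for (B), which is proved in Section 5. In Section 6 we prove (C), and in Section 7 we return to polynomial characteristic functions.

\section{An illustrative example}

The criteria of \cite{VM} and \cite{BMPV} use the ideal generated by the largest nonzero minors. The following example shows that this ideal cannot replace (B3) in general.

Let $a$ and $b$ be the Blaschke products with zeros $x_k=1-2^{-k}$ and $x_k+e^{-4^k}$, $k\ge1$, respectively. They have no common inner divisor, but
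\begin{equation}\label{noncorona}
a\Lambda+b\Lambda\neq\Lambda .
\end{equation}
Indeed, otherwise $|a|+|b|\ge|h|$ for a bounded outer function $h$. Harnack's inequality gives $\log|h(x_k)|\ge-c2^k$, whereas $|a(x_k)|+|b(x_k)|\le2^ke^{-4^k}$. Now put
\[
\Theta=\frac1{\sqrt2}\bmat{a^2\\ab},\qquad \Theta'=\frac1{\sqrt2}\bmat{a\\b}\oplus[a].
\]
Both functions are inner, have $p=1$ and $q=0$, and have $a$ as their only nonconstant invariant factor. In both cases the largest minors generate the ideal $a(a\Lambda+b\Lambda)$.

\begin{Proposition}
The functions $\Theta$ and $\Theta'$ do not satisfy \textup{(B3)}.
\end{Proposition}

\begin{proof}
Let $v=(a,b)^t$ and $w=(-b,a)$. Suppose that $X(\Theta'\oplus\Xi')=(\Theta\oplus\Xi)Y$ with $X,Y$ invertible over $\Lambda$. For each of the two direct sums, the rows which annihilate it are the multiples of $(w,0)$. Hence the upper left $2\times2$ corner $X_0$ of $X$ satisfies $wX_0=hw$ for a unit $h$. Thus $X_0=hI+v\,(s,t)$ with $s,t\in\Lambda$. Comparing first columns gives $X_0v=ayv$, where $y$ is the upper left entry of $Y$. So $h+sa+tb=ay$, contrary to \eqref{noncorona}.
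\end{proof}

By (B) the two contractions are not quasi-similar. By (C) both have the same invariant subspace lattice as $S\oplus S(a)$.

\begin{Remark}
For general contractions the dimension condition in (A) is stronger than $\rho=\rho'$. Take the constant functions $\Theta=0$ on $\ell^2$ and $\Theta'=\Theta\oplus\frac12$. They become equivalent after adding $I_{\ell^2}$, and $\rho=\rho'=\infty$. Here $T=S^{(\infty)}\oplus S^{*(\infty)}$, and $T'$ is similar to the sum of $T$ and a bilateral shift. But $T$ is not similar to a unitary operator on any nonzero invariant subspace, because $T^k\to0$ strongly on $\bigcap_k\operatorname{ran}T^k$.
\end{Remark}

\section{Similarity}

Let $\Theta$ be a contractive analytic function with values in $\mathcal L(\cE,\cE_*)$. Let $\cR$ be the space of square integrable sections of the field $\cR(\zeta)$, and put
\[
\cK=H^2(\cE_*)\oplus\cR,\qquad Wu=\Theta u\oplus\Delta u\quad(u\in H^2(\cE)).
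\]
Then $W$ is an isometry, and multiplication by $z$ induces a c.n.u.\ contraction $S(\Theta)$ on $\cK/WH^2(\cE)$. Every c.n.u.\ contraction $T$ is unitarily equivalent to $S(\Theta_T)$. The construction respects direct sums and is unaffected by adding an identity block. Also $S(\Theta)^*$ is unitarily equivalent to $S(\widetilde\Theta)$, where $\widetilde\Theta(z)=\Theta(\bar z)^*$. If $\Theta$ is an $m\times n$ matrix, then $S(\Theta)$ has Fredholm index $n-m$. For these facts see \cite[Chapter VI]{NF}.

We use the commutant lifting theorem in the following form \cite[Theorem VI.3.6]{NF}.

\begin{Lemma}\label{lift}
The operators $Z$ with $ZS(\Theta)=S(\Theta')Z$ are exactly those induced by the operators
\[
\widehat Z=\bmat{X&0\\B&C}\colon\cK\to\cK'
\]
for which $\widehat ZW=W'Y$ with a bounded analytic $Y$, that is,
\begin{equation}\label{inter}
X\Theta=\Theta'Y,\qquad B\Theta+C\Delta=\Delta'Y .
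\end{equation}
Here $X$ is bounded and analytic, and $B(\zeta)\colon\cE_*\to\cR'(\zeta)$ and $C(\zeta)\colon\cR(\zeta)\to\cR'(\zeta)$ are bounded measurable functions.
\end{Lemma}

Every operator from $\cK$ to $\cK'$ which commutes with multiplication by $z$ has this triangular form, since $\cR=\bigcap_kz^k\cK$.

Our first task is to solve the second equation in \eqref{inter} with an invertible $C$. For $0<\varepsilon<1$, let $\cG_\varepsilon(\zeta)$ be the spectral subspace of $\Theta(\zeta)^*\Theta(\zeta)$ for the interval $[0,\varepsilon^2]$. It lies in $\cR(\zeta)$, and $\Delta(\zeta)$ maps it onto itself. The relevant condition is
\begin{equation}\label{bal}
\dim\big(\cR(\zeta)\ominus\cG_\varepsilon(\zeta)\big)=\dim\big(\cR'(\zeta)\ominus\Delta'(\zeta)Y(\zeta)\cG_\varepsilon(\zeta)\big)\quad\text{a.e.}
\end{equation}

\begin{Lemma}\label{point}
Let $X,Y$ be bounded analytic functions with $X\Theta=\Theta'Y$. Let $\kappa,\varepsilon$ be measurable functions on $\T$ such that, almost everywhere,
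\[
0<\kappa\le1,\qquad 0<\varepsilon\le\frac{\kappa}{2+2\|X\|_\infty},\qquad \|\Theta e\|^2+\|Ye\|^2\ge\kappa^2\|e\|^2\quad(e\in\cE).
\]
Then $\|\Delta'Yg\|\ge\frac\kappa2\|g\|$ for $g\in\cG_\varepsilon$. If \eqref{bal} holds, there are measurable functions $B,C$ satisfying \eqref{inter}, with $C(\zeta)$ invertible and
\[
\|C\|\le c,\qquad\|C^{-1}\|\le2/\kappa,\qquad\|B\|\le2c/\varepsilon,\qquad\text{where } c=1+2\|Y\|_\infty .
\]
\end{Lemma}

\begin{proof}
For $g\in\cG_\varepsilon$ we have
\[
\|\Delta'Yg\|^2=\|Yg\|^2-\|X\Theta g\|^2\ge\big(\kappa^2-\varepsilon^2-\varepsilon^2\|X\|_\infty^2\big)\|g\|^2\ge\tfrac14\kappa^2\|g\|^2 .
\]
On $\cG_\varepsilon$ put $C=\Delta'Y(\Delta|_{\cG_\varepsilon})^{-1}$. The two spaces in \eqref{bal} form measurable fields of equal dimension, so we can extend $C$ by a measurable field of unitary operators between them. The bounds for $C$ and $C^{-1}$ follow, since $\frac12\le\Delta\le1$ on $\cG_\varepsilon$.

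Let $\psi(t)=1/t$ for $t>\varepsilon^2$, let $\psi(t)=0$ otherwise, and put $Q=\psi(\Theta^*\Theta)\Theta^*$. Then $\|Q\|\le1/\varepsilon$, and $Q\Theta$ is the projection onto $\cG_\varepsilon^\perp$. Since $\Delta'Y-C\Delta$ vanishes on $\cG_\varepsilon$, we may take $B=(\Delta'Y-C\Delta)Q$.
\end{proof}

\begin{Definition}
An equivalence $(X,Y)$ is \emph{balanced} if \eqref{bal} holds for every sufficiently small constant $\varepsilon>0$.
\end{Definition}

For an equivalence, Lemma \ref{point} applies with the constant $\kappa=(1+\|Y^{-1}\|_\infty)^{-1}$. So $\Delta'Y\cG_\varepsilon$ is closed and has the same dimension as $\cG_\varepsilon$ when $\varepsilon$ is small. Hence a balanced equivalence forces $\rho=\rho'$ a.e. Conversely, if $\rho=\rho'$ and $\cG_\varepsilon(\zeta)$ is finite dimensional a.e., then every equivalence is balanced.

\begin{Theorem}\label{sim}
Let $T=S(\Theta)$ and $T'=S(\Theta')$, and let $I$ be the identity on $\ell^2$.
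\begin{enumerate}
\item[(i)] $T\approx T'$ if and only if there is a balanced equivalence between $\Theta\oplus I$ and $\Theta'\oplus I$.
\item[(ii)] Let $U_\infty$ be the bilateral shift of infinite multiplicity. Then $T\oplus U_\infty\approx T'\oplus U_\infty$ if and only if $\Theta\oplus I$ and $\Theta'\oplus I$ are equivalent.
\item[(iii)] Suppose that $\Delta(\zeta)$ is compact a.e., as is the case if $\Theta$ is inner or $I-T^*T$ is of trace class. Then $T\approx T'$ if and only if $\rho=\rho'$ a.e.\ and $\Theta\oplus I$ is equivalent to $\Theta'\oplus I$.
\item[(iv)] Suppose that $\Theta,\Theta'$ are finite matrices with $n\le n'$ columns. Then $T\approx T'$ if and only if $\rho=\rho'$ a.e.\ and $\Theta\oplus I_{n'-n}$ is equivalent to $\Theta'$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\textsf{Step 1:} Given a balanced equivalence, Lemma \ref{point} with constant $\kappa$ and $\varepsilon$ provides bounded functions $B$, $C$ and $C^{-1}$. The operator $\widehat Z$ of Lemma \ref{lift} is then invertible, and it maps the range of $W$ onto the range of $W'$. So it induces a similarity.

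\textsf{Step 2:} Conversely, let $Z$ be a similarity, and lift $Z$ and $Z^{-1}$ to $\widehat Z$ and $\widehat Z'$, with $\widehat ZW=W'Y$ and $\widehat Z'W'=WY'$. The products of these liftings induce the identity, so
\begin{equation}\label{hom1}
I-\widehat Z'\widehat Z=WL,\qquad I-\widehat Z\widehat Z'=W'L',
\end{equation}
where $L\colon\cK\to H^2(\cE)$ and $L'\colon\cK'\to H^2(\cE')$ commute with $z$. Since $W$ and $W'$ are injective, we also get
\begin{equation}\label{hom2}
LW=I-Y'Y,\quad L'W'=I-YY',\quad L\widehat Z'=Y'L',\quad L'\widehat Z=YL .
\end{equation}
Define
\[
\mathbf X=\bmat{\widehat Z&W'\\-L&Y'}\colon\cK\oplus H^2(\cE')\to\cK'\oplus H^2(\cE),\qquad
\mathbf Y=\bmat{Y&I\\Y'Y-I&Y'} .
\]
By \eqref{hom1} and \eqref{hom2} we have $\mathbf X(W\oplus I)=(W'\oplus I)\mathbf Y$ and
\[
\mathbf X^{-1}=\bmat{\widehat Z'&-W\\L'&Y},\qquad \mathbf Y^{-1}=\bmat{Y'&-I\\I-YY'&Y}.
\]
The spaces between which $\mathbf X$ acts are the spaces $\cK$ for $\Theta\oplus I_{\cE'}$ and for $\Theta'\oplus I_{\cE}$. Both $\mathbf X$ and $\mathbf X^{-1}$ commute with $z$. So both have the triangular form of Lemma \ref{lift}, and their diagonal entries are invertible. Adding $I_{\ell^2}$ everywhere, we obtain a solution of \eqref{inter} for $\Theta\oplus I$ and $\Theta'\oplus I$ in which $X$, $Y$ and $C$ are boundedly invertible.

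For all small $\varepsilon$, independently of $\zeta$, the operators
\[
(C\Delta+tB\Theta)|_{\cG_\varepsilon}\colon\cG_\varepsilon(\zeta)\to\cR'(\zeta),\qquad0\le t\le1,
\]
are bounded below. Hence the codimension of their range does not depend on $t$. For $t=0$ it is the left side of \eqref{bal}, and for $t=1$ it is the right side. This proves (i).

\textsf{Step 3:} If a function has a bounded analytic inverse, then its space $\cK$ is the topological direct sum of $\cR$ and the range of $W$. So its model operator is similar to multiplication by $z$ on $\cR$. In particular $S(\frac12I)\approx U_\infty$. Since $\Theta\oplus\frac12I\oplus I$ is equivalent to $\Theta\oplus I$, necessity in (ii) follows from (i). For sufficiency, extend the given equivalence by the identity on a summand $\frac12I$. Both sides of \eqref{bal} are then infinite for $\varepsilon<\frac12$.

If $\Delta(\zeta)$ is compact, then $\cG_\varepsilon(\zeta)$ is finite dimensional, which gives (iii). For the trace class case we may take $\Theta=\Theta_T$. Then
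\[
\int_\T\|\Delta(\zeta)e\|^2\,\frac{|d\zeta|}{2\pi}\le\|e\|^2-\|\Theta_T(0)e\|^2=\|D_Te\|^2 ,
\]
and summing over an orthonormal basis shows that $\operatorname{tr}\Delta(\zeta)^2<\infty$ a.e.

\textsf{Step 4:} Only necessity in (iv) remains. Similar operators have equal indices, so after adding $I_{n'-n}$ we may assume that $\Theta$ and $\Theta'$ are both $m\times n$. The operators $L,L'$ in Step 2 vanish on $\cR,\cR'$, so they are given by matrices $L_0,L_0'$ over $H^\infty$. By \eqref{hom1} and \eqref{hom2},
\[
XX'+\Theta'L_0'=I,\qquad Y'Y+L_0\Theta=I .
\]
The ring $H^\infty$ has stable rank one \cite{Tr}, and therefore so do its matrix rings \cite{Va}. This means that $X_1=X+\Theta'L_0'N$ is invertible for some matrix $N$ over $H^\infty$. Put $Y_1=Y+L_0'N\Theta$. Then $X_1\Theta=\Theta'Y_1$, and the column formed by $\Theta$ and $Y_1$ is left invertible. As $\Theta=X_1^{-1}\Theta'Y_1$, the square matrix $Y_1$ is left invertible, hence invertible. (This use of the stable rank follows Warfield \cite{Wa}.)
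\end{proof}

\section{Matrices over the Smirnov class}

In this section matrices are finite and have entries in $\Lambda$, and kernels are taken over $\Lambda$. Empty matrices are allowed, and an empty determinant equals $1$. A family of functions is \emph{coprime} if its greatest common inner divisor is $1$. Let $\cF$ be the field of fractions of $\Lambda$.

Recall that $\Lambda\cap L^\infty=H^\infty$. Finitely many measurable functions $f$ with $\log^+|f|\in L^1$ can be made bounded by multiplying them by one bounded outer function. We call this \emph{rescaling}. It applies in particular to elements of $\cF$.

If $V$ is a $k$-dimensional subspace of $\cF^n$, the Beurling--Lax theorem gives an inner $n\times k$ matrix $\Psi$ with $V\cap\Lambda^n=\Psi\Lambda^k$. We call $\Psi$ a \emph{basis matrix} for $V$. In particular the kernel of every matrix is a free module. If $\Omega$ and $\Phi^t$ are basis matrices for the column and row spaces of $\Theta$, then
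\begin{equation}\label{fact}
\Theta=\Omega\,\Theta_0\,\Phi
\end{equation}
with a nonsingular $r\times r$ matrix $\Theta_0$.

For a nonconstant inner function $\omega$, let $\Lambda_\omega$ be the ring of fractions $f/g$ with $f,g\in\Lambda$ and $g$ coprime to $\omega$. An element of $\Lambda$ is a unit of $\Lambda_\omega$ exactly when it is coprime to $\omega$. Two inner divisors of $\omega$ which generate the same ideal of $\Lambda_\omega$ agree up to a constant. The next lemma is a standard device of Jordan model theory (see \cite{No} and \cite{B}).

\begin{Lemma}\label{generic}
If $\omega,f_0,\dots,f_k$ form a coprime family, then $\sum_jf_jt^j$ is coprime to $\omega$ for all but countably many $t\in\mathbb C$.
\end{Lemma}

\begin{proof}
Let $\omega_t$ be the greatest common inner divisor of $\omega$ and $\sum_j f_jt^j$. By inverting a Vandermonde matrix we see that any $k+1$ of the $\omega_t$, with distinct indices, form a coprime family. Comparing the multiplicities of their zeros and the densities of their singular measures, we find that any finite product with distinct indices divides $\omega^k$. So $\sum_t-\log|\omega_t(z_0)|<\infty$ at a point where $\omega(z_0)\ne0$. Hence only countably many $\omega_t$ are nonconstant.
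\end{proof}

Consequently the $k\times k$ minors of a matrix generate the ideal $d_k\Lambda_\omega$. Nordgren's theorem \cite{No} states that $\theta_k$ divides $\theta_{k+1}$ and that, \emph{over every $\Lambda_\omega$, the matrix $\Theta$ is equivalent to}
\begin{equation}\label{smith}
D\oplus0_{p\times q},\qquad D=\operatorname{diag}(\theta_1,\dots,\theta_r).
\end{equation}

\begin{Lemma}\label{sat}
Let $A$ be an $N\times n$ matrix such that $u\in\cF^n$ and $Au\in\Lambda^N$ imply $u\in\Lambda^n$. Then the $n\times n$ minors of $A$ are coprime, and $A$ is left invertible over every $\Lambda_\omega$. This applies to all basis matrices.
\end{Lemma}

\begin{proof}
If $Au=0$, then $z^{-k}u\in\Lambda^n$ for all $k$, so $u=0$. Thus $A$ has rank $n$. Suppose that its last invariant factor $\theta$ is nonconstant. By \eqref{smith} there is a column $v\in\Lambda^n$ of a matrix invertible over $\Lambda_\theta$ such that $\theta$ divides $Av$. The hypothesis shows that $\theta$ divides $v$, which is impossible. So the minors are coprime, and Cramer's rule gives a left inverse over $\Lambda_\omega$.
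\end{proof}

\begin{Definition}
Let $\Theta$ be $m\times n$ and let $\Theta'$ be $m'\times n'$. A \emph{morphism} $\Theta\to\Theta'$ is a pair $(X,Y)$ of matrices with $X\Theta=\Theta'Y$. Morphisms are added and composed componentwise.

A morphism is \emph{outer} if $Y$ maps $\ker\Theta$ bijectively onto $\ker\Theta'$ and $X^t$ maps $\ker\Theta'^{\,t}$ bijectively onto $\ker\Theta^t$. This forces $p=p'$ and $q=q'$.

A morphism is \emph{coprime} if $m-n=m'-n'$, the $n\times n$ minors of $\bmat{\Theta\\Y}$ are coprime, and the $m'\times m'$ minors of $\bmat{X&\Theta'}$ are coprime.
\end{Definition}

\begin{Proposition}\label{coprime}
Let $(X,Y)\colon\Theta\to\Theta'$ be coprime.
\begin{enumerate}
\item[(i)] For every $\omega$ there are $\delta\in\Lambda$ coprime to $\omega$ and matrices $X',Y',L,L'$ with
\begin{equation}\label{delta}
\begin{gathered}
X'\Theta'=\Theta Y',\qquad YL=L'X,\\
X'X+\Theta L=\delta I,\qquad Y'Y+L\Theta=\delta I,\\
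XX'+\Theta'L'=\delta I,\qquad YY'+L'\Theta'=\delta I .
\end{gathered}
\end{equation}
\item[(ii)] $(X,Y)$ is outer, and $\Theta,\Theta'$ have the same nonconstant invariant factors.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Put $A=\bmat{\Theta\\Y}$ and $P=\bmat{X&-\Theta'}$. Then $PA=0$, and the ranks $n$ and $m'$ add up to $m+n'$. So the kernel of $P$ over $\cF$ is $A\cF^n$. By Lemma \ref{generic} and Cramer's rule, $A_1A=\alpha I$ and $PP_1=\beta I$ for some matrices $A_1,P_1$ and some $\alpha,\beta$ coprime to $\omega$. Put
\[
\delta=\alpha\beta,\qquad A_2=A_1(\beta I-P_1P),\qquad P_2=\alpha P_1 .
\]
The range of $\beta I-P_1P$ lies in $A\cF^n$, where $AA_1$ acts as $\alpha$. Therefore
\[
A_2A=\delta I,\qquad PP_2=\delta I,\qquad AA_2+P_2P=\delta I .
\]
Writing $A_2=\bmat{L&Y'}$ and $P_2=\bmat{X'\\-L'}$ gives \eqref{delta}.

(ii) By \eqref{delta}, $Y$ is injective on the kernel of $\Theta$ over $\cF$. For $v\in\ker\Theta'$, the vector $u=\delta^{-1}Y'v$ satisfies $\Theta u=0$ and $Yu=v$, so it does not depend on $\delta$. Since $\delta u\in\Lambda^n$ for a coprime family of functions $\delta$, we have $u\in\Lambda^n$. The same argument applies to the transposed morphism, so $(X,Y)$ is outer.

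By \eqref{delta} again, $X$ induces an isomorphism between the cokernels of $\Theta$ and $\Theta'$ over $\Lambda_\omega$. Their Fitting ideals therefore agree. Since $p=p'$, this says that $d_{r-j}\Lambda_\omega=d'_{r'-j}\Lambda_\omega$ for $j\ge0$, where $d_k=d_k'=1$ for $k\le0$. Taking $\omega=zd_rd'_{r'}$ gives $d_{r-j}=d'_{r'-j}$.
\end{proof}

The converse is the key to (B). It shows that the invariant factors can be handled separately from the kernels.

\begin{Proposition}\label{upgrade}
Let $\Theta,\Theta'$ have the same size and the same invariant factors. If there is an outer morphism $\Theta\to\Theta'$, then there is a coprime one.
\end{Proposition}

\begin{proof}
Let $(X,Y)$ be outer. Over any $\Lambda_\omega$, choose bases in which $\Theta$ and $\Theta'$ both have the form \eqref{smith}. In these bases the equation $X\Theta=\Theta'Y$ gives
\begin{equation}\label{blocks}
X=\bmat{X_1&*\\0&X_2},\qquad Y=\bmat{Y_1&0\\ *&Y_2},\qquad X_1D=DY_1 .
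\end{equation}
The blocks $Y_2$ and $X_2^t$ are the maps between the localized kernels, so they are invertible over $\Lambda_\omega$.

Take $\omega=zd_r$. Let $g$ be the morphism whose two components are $s(I_r\oplus0)$ in these bases. Here $s\in\Lambda$ is coprime to $\omega$ and is chosen so that $g$ has entries in $\Lambda$ in the original bases. Since $g$ vanishes on both kernels, $(X,Y)+tg$ is outer for every $t\in\mathbb C$. The polynomial
\[
\det(X_1+tsI)=\det(Y_1+tsI)
\]
in $t$ has a unit of $\Lambda_\omega$ as its leading coefficient. By Lemma \ref{generic} one of its values is a unit. Replacing $(X,Y)$ by the corresponding $(X,Y)+tg$, we may assume that $\det X$ and $\det Y$ are coprime to $\omega$.

Let $\eta$ be the greatest common inner divisor of the maximal minors of $\bmat{X&\Theta'}$, and suppose that it is nonconstant. It divides $\det X$, so it is coprime to $d_r$. Now use \eqref{blocks} over $\Lambda_\eta$. There both $D$ and $X_2$ are invertible, so $\bmat{X&\Theta'}$ is right invertible. This is impossible, because all its maximal minors are divisible by the nonunit $\eta$. Hence $\eta=1$. The column formed by $\Theta$ and $Y$ is treated in the same way, using $\det Y$ and $Y_2$.
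\end{proof}

\begin{Proposition}\label{stable}
There are outer morphisms $\Theta\to\Theta'$ and $\Theta'\to\Theta$ if and only if \textup{(B3)} holds.
\end{Proposition}

\begin{proof}
Nonsingular summands contribute nothing to the kernels. So the upper left corners of an equivalence in (B3), and those of its inverse, are outer morphisms.

Conversely, let $f\colon\Theta\to\Theta'$ and $f'\colon\Theta'\to\Theta$ be outer. Then $e=f'f$ acts by automorphisms on the free modules $\ker\Theta$ and $\ker\Theta^t$. The product of the two characteristic polynomials has a unit as its constant term. By the Cayley--Hamilton theorem there is thus a polynomial $\pi$ over $\Lambda$ such that
\[
g=\mathrm{id}-\pi(e)f'f
\]
vanishes on both kernels.

We claim that $g$ factors through a nonsingular matrix. In the notation of \eqref{fact}, vanishing on both kernels means that $g=(\Omega X_0,Y_0\Phi)$ for some matrices $X_0,Y_0$. The morphism equation becomes $X_0\Omega\Theta_0=\Theta_0\Phi Y_0$. Call this $r\times r$ matrix $M_g$. Then $g$ is the composition of
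\[
(X_0,\Phi)\colon\Theta\to M_g\qquad\text{and}\qquad(\Omega,Y_0)\colon M_g\to\Theta .
\]
Choose a constant $n\times m$ matrix $N$ for which $\Phi N\Omega$ is nonsingular, and let $h=(\Theta N,N\Theta)$. This morphism also vanishes on both kernels, and $M_h=\Theta_0\Phi N\Omega\Theta_0$ is nonsingular. So $M_{g+th}=M_g+tM_h$ is nonsingular for some $t\in\mathbb C$. Hence $g=(g+th)-th$ factors through $\Xi'=M_{g+th}\oplus M_h$, which proves the claim.

It follows that $\mathrm{id}=\pi(e)f'f+g$ is the composition of morphisms $i\colon\Theta\to\Theta'\oplus\Xi'$ and $j\colon\Theta'\oplus\Xi'\to\Theta$. The source and target modules of $\Theta'\oplus\Xi'$ split into the ranges of the components of $i$ and the kernels of the components of $j$. The matrix $\Theta'\oplus\Xi'$ respects these splittings, and the kernels are free. So it is equivalent to $\Theta\oplus\Xi$ for some matrix $\Xi$. As $p=p'$ and $q=q'$, both $\Xi$ and $\Xi^t$ are injective. Thus $\Xi$ is nonsingular.
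\end{proof}

\section{Quasi-similarity}

In this section $\Theta,\Theta'$ are contractive matrices over $H^\infty$, of sizes $m\times n$ and $m'\times n'$, and $T=S(\Theta)$, $T'=S(\Theta')$.

\begin{Proposition}\label{lattice}
Suppose that $\rho=\rho'$ a.e.\ and that there is a coprime morphism $\Theta\to\Theta'$. Then there is a quasi-affinity $Z$ with $ZT=T'Z$ such that $\cM\mapsto\overline{Z\cM}$ is an isomorphism between the lattices of invariant subspaces of $T$ and $T'$, and also between their lattices of hyperinvariant subspaces.
\end{Proposition}

\begin{proof}
\textsf{Step 1:} Rescale the morphism $(X,Y)$ to make it bounded. The column formed by $\Theta$ and $Y$ has a nonzero $n\times n$ minor. So the hypothesis of Lemma \ref{point} holds with a function $\kappa$ whose logarithm is integrable, and with $\varepsilon=\kappa/(2+2\|X\|_\infty)$. Condition \eqref{bal} holds because $\rho=\rho'<\infty$. We obtain $B$ and $C$ satisfying \eqref{inter}. After rescaling $X,Y,B,C$, all four are bounded and $\log^+\|C^{-1}\|$ is integrable. Let $Z$ be induced by the corresponding $\widehat Z$.

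\textsf{Step 2:} Given $\omega$, take $\delta,X',Y',L,L'$ as in \eqref{delta}, and put
\[
C'=\delta C^{-1},\qquad B'=-C^{-1}(BX'+\Delta'L'),\qquad\widehat Z'=\bmat{X'&0\\B'&C'} .
\]
Rescaling these seven functions together, we may assume that they are bounded. From \eqref{inter} and \eqref{delta} we get
\begin{align*}
B'\Theta'+C'\Delta'&=C^{-1}(\Delta'Y-B\Theta)Y'=\Delta Y',\\
B'X+C'B&=C^{-1}(B\Theta-\Delta'Y)L=-\Delta L,\\
BX'+CB'&=-\Delta'L' .
\end{align*}
Together with \eqref{delta}, these identities say that
\[
\widehat Z'W'=WY',\qquad\widehat Z'\widehat Z=\delta I-W\bmat{L&0},\qquad\widehat Z\widehat Z'=\delta I-W'\bmat{L'&0}.
\]
So $\widehat Z'$ induces an operator $Z'$ with
\begin{equation}\label{quasi}
Z'T'=TZ',\qquad Z'Z=\delta(T),\qquad ZZ'=\delta(T').
\end{equation}

\textsf{Step 3:} The functions $\delta\in H^\infty$ for which \eqref{quasi} has a solution $Z'$ form an ideal $\mathcal J$. By Step 2 it has no nonconstant common inner divisor, so it is weak$^*$ dense by Beurling's theorem. The $H^\infty$ functional calculus is weak$^*$ continuous. Hence, for any subspace $\cM$ and any vector $h$,
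\begin{equation}\label{dense}
\delta(T)h\in\cM\ \text{ for all }\delta\in\mathcal J\quad\Longrightarrow\quad h\in\cM,
\end{equation}
and the same is true for $T'$.

Let $\cM$ be invariant for $T$. If $Zh\in\overline{Z\cM}$, then $\delta(T)h=Z'Zh\in\cM$, so $h\in\cM$. Let $\cM'$ be invariant for $T'$ and let $h'\in\cM'$. Then $\delta(T')h'=ZZ'h'\in Z(Z^{-1}\cM')$, so $h'\in\overline{Z(Z^{-1}\cM')}$. Thus $\cM\mapsto\overline{Z\cM}$ and $\cM'\mapsto Z^{-1}\cM'$ are mutually inverse and order preserving. Applying this to the trivial subspaces shows that $Z$ is a quasi-affinity.

Finally, if $A$ commutes with $T$ and $A'$ commutes with $T'$, then
\[
\delta(T')A'Z=Z(Z'A'Z),\qquad\delta(T')ZA=(ZAZ')Z .
\]
The operators in parentheses commute with $T$ and $T'$, respectively. By \eqref{dense} both maps therefore preserve hyperinvariance.
\end{proof}

\begin{Theorem}\label{prec}
If $T\prec T'$, then $m-n\ge m'-n'$. Moreover, the following are equivalent:
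\begin{enumerate}
\item[(i)] $T\prec T'$ and $m-n=m'-n'$;
\item[(ii)] \textup{(B1)} and \textup{(B2)} hold, and there is an outer morphism $\Theta\to\Theta'$.
\end{enumerate}
In this case the quasi-affinity can be chosen as in Proposition \ref{lattice}.
\end{Theorem}

\begin{proof}
Assume (ii). Then $p=p'$ and $q=q'$, so we can equalize the sizes by adding an identity block to one of the matrices. This changes neither the operators nor (ii). Propositions \ref{upgrade} and \ref{lattice} now give (i) and the last assertion.

Next let $Z$ be a quasi-affinity with $ZT=T'Z$, lifted as in Lemma \ref{lift}. If $g\in\cR$ and $Cg=0$, then $\widehat Z(0\oplus z^{-k}g)=0$ for all $k$. Since $Z$ is injective, $0\oplus g\in\bigcap_kWz^kH^2(\mathbb C^n)=\{0\}$. So $C(\zeta)$ is injective a.e., and $\rho\le\rho'$.

The rank of $I-\Theta(\zeta)\Theta(\zeta)^*$ is $\rho(\zeta)+m-n$. The same argument applied to $Z^*$ therefore gives
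\[
\rho'+m'-n'\le\rho+m-n .
\]
Thus $m-n\ge m'-n'$, and equality forces (B1).

Now assume (i). By Proposition \ref{coprime} it suffices to show that $(X,Y)$ is coprime, and for this we use Lemma \ref{sat} twice. Let $u\in\cF^n$, and suppose that $\Theta u$ and $Yu$ have entries in $\Lambda$. After rescaling, $u$ is bounded on $\T$. Then $k=\Theta u\oplus\Delta u$ belongs to $\cK$, and $\widehat Zk=W'Yu\in W'H^2(\mathbb C^{n'})$. As $Z$ is injective, $k=Wu_0$ with $u_0\in H^2(\mathbb C^n)$. Hence $u=u_0\in\Lambda^n$.

Similarly, let $w\in\cF^{m'}$, and suppose that $w^t\bmat{X&\Theta'}$ has entries in $\Lambda$. Again we may assume that $w$ is bounded on $\T$. Since $Z$ has dense range, $XH^2(\mathbb C^m)+\Theta'H^2(\mathbb C^{n'})$ is dense in $H^2(\mathbb C^{m'})$. Multiplication by $w^t$ maps this dense set into $H^2$, so $w\in\Lambda^{m'}$.
\end{proof}

\begin{Theorem}\label{qs}
Two c.n.u.\ contractions with finite defect indices are quasi-similar if and only if their characteristic functions satisfy \textup{(B1)}, \textup{(B2)} and \textup{(B3)}. In that case they have isomorphic lattices of invariant subspaces and isomorphic lattices of hyperinvariant subspaces.
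\end{Theorem}

\begin{proof}
By the first assertion of Theorem \ref{prec}, quasi-similarity forces $m-n=m'-n'$. Now apply that theorem in both directions, and use Proposition \ref{stable}.
\end{proof}

\begin{Remark}
Let $\Theta=\theta h\,(a,b)^t$ and $\Theta'=\theta h'(a',b')^t$, where $\theta$ is inner, $h,h'$ are outer, and both pairs are coprime. An outer morphism $\Theta\to\Theta'$ exists exactly when $(-b',a')X=(-b,a)$ for some matrix $X$, that is, when $a\Lambda+b\Lambda\subset a'\Lambda+b'\Lambda$. So Theorem \ref{qs} contains the main theorem of \cite{BMPV}.
\end{Remark}

\section{The Jordan model}

A \emph{Jordan operator} is an operator of the form \eqref{jordan} in which $p,q,r$ are finite, each $\theta_k$ divides the next, and $U$ is absolutely continuous with a bounded multiplicity function $\mu$. Let $E_\mu$ be the finite diagonal matrix whose $j$th entry is the outer function of modulus $\frac12$ on $\{\mu\ge j\}$ and of modulus $1$ elsewhere. By Step 3 in the proof of Theorem \ref{sim}, $S(E_\mu)\approx U$. Hence
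\[
J\approx S(\Theta_J),\qquad \Theta_J=D\oplus0_{p\times q}\oplus E_\mu ,
\]
and the function $\rho$ of $\Theta_J$ is $q+\mu$. For any contractive matrix $\Theta$ we have $\ker\Theta(\zeta)\subset\cR(\zeta)$. So $\mu=\rho-q$ is nonnegative, and the Jordan model of $S(\Theta)$ is well defined.

\begin{Theorem}\label{model}
Let $T$ be a c.n.u.\ contraction with finite defect indices, let $\Theta=\Theta_T$, and let $J$ be its Jordan model.
\begin{enumerate}
\item[(i)] There is a c.n.u.\ contraction $T_1$ with finite defect indices such that $T\prec T_1$, $J\prec T_1$, and all three operators have the same Fredholm index. Up to unitary equivalence, $J$ is the only Jordan operator with this property.
\item[(ii)] $T$ and $J$ have isomorphic lattices of invariant subspaces and isomorphic lattices of hyperinvariant subspaces.
\item[(iii)] $T\sim J$ if and only if the $r\times r$ minors $f_1,\dots,f_N$ of $\Theta$ generate a principal ideal of $\Lambda$. Equivalently, there is an outer function $h\in H^\infty$ with
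\[
|f_1(z)|+\dots+|f_N(z)|\ge|d_r(z)h(z)|,\qquad z\in\D .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
\textsf{Step 1:} Write $\Theta=\Omega F$, where $\Omega$ is a basis matrix for the column space and $F$ is $r\times n$. After permuting the columns, $F=\bmat{F_1&F_2}$ with $F_1$ nonsingular. Let $\omega$ be $z$ times the inner factor of $\det F_1$. By Lemma \ref{sat}, $G\Omega=\delta I_r$ for a matrix $G$ over $\Lambda$ and a function $\delta\in H^\infty$ coprime to $\omega$. Let the rows of the $p\times m$ matrix $\Omega_c$ form a basis of $\ker\Theta^t$, and put
\[
\Theta_1=\bmat{F_1&\delta F_2\\0&0},\qquad X=\bmat{G\\\Omega_c},\qquad Y=\delta I_r\oplus I_q ,
\]
where $\Theta_1$ is $m\times n$. Then $X\Theta=\Theta_1Y$.

This morphism is outer. Indeed, $\ker\Theta_1^t=0\oplus\Lambda^p$, and $X^t$ maps it bijectively onto $\ker\Theta^t$. The matrix $Y$ is injective. If $v_1\oplus v_2\in\ker\Theta_1$, then $\delta$ divides $(\det F_1)v_1$ and hence $v_1$. So $Y$ maps $\ker\Theta$ onto $\ker\Theta_1$.

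Since $\delta$ is a unit of $\Lambda_\omega$, the $k\times k$ minors of $\Theta$, of $F$ and of $\Theta_1$ generate the same ideal there. For each of these matrices $d_r$ divides $\det F_1$, because the maximal minors of $\Omega$ are coprime. So all the functions $d_k$ divide $\omega$, and $\Theta_1$ has the same invariant factors as $\Theta$.

Let $\Psi$ be a basis matrix for the kernel of $\Theta_1$. The pair $\left(\bmat{0\\I_p},\Psi\right)$ is an outer morphism $0_{p\times q}\to\Theta_1$. Extending it by zero gives an outer morphism $\Theta_J\to\Theta_1$.

\textsf{Step 2:} We now adjust $\Theta_1$ so that it is contractive and has the right function $\rho$. On $\T$, the matrix $\Psi\Psi^*$ is the projection onto $\ker\Theta_1(\zeta)$. The determinant of $\Theta_1^*\Theta_1+\Psi\Psi^*$ is the sum of the squared moduli of the $r\times r$ minors of $\Theta_1$, so its logarithm is integrable. By the matrix form of Szeg\H{o}'s theorem \cite[Section V.7]{NF},
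\[
\Theta_1^*\Theta_1+\Psi\Psi^*=V^*V
\]
for a square matrix $V$ over $H^\infty$ with outer determinant. Then $\Theta_1V^{-1}$ has entries in $\Lambda$, and its boundary values are partial isometries of rank $r$. Therefore
\[
\Theta_2=\Theta_1V^{-1}\oplus E_{\rho-q}
\]
is a contractive analytic function with the same $\rho$ as $\Theta$. Over $\Lambda$ it is equivalent to $\Theta_1$ extended by an identity block.

Theorem \ref{prec} now applies to $\Theta\to\Theta_2$ and to $\Theta_J\to\Theta_2$. It gives (ii) and the existence in (i), with $T_1=S(\Theta_2)$. It also shows that any Jordan operator as in (i) has the same $p$, $q$, $\rho$ and nonconstant invariant factors as $T$. This proves uniqueness.

\textsf{Step 3:} By Theorem \ref{qs}, $T\sim J$ if and only if $\Theta$ and $\Theta_J$ satisfy (B3). Let $\mathfrak a$ be the ideal generated by $f_1,\dots,f_N$. If (B3) holds, comparing the largest nonzero minors gives $(\det\Xi)\,\mathfrak a=(\det\Xi')\,d_r\Lambda$. So $\mathfrak a$ is principal.

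Conversely, if $\mathfrak a$ is principal, then $\mathfrak a=d_r\Lambda$. In \eqref{fact}, the $f_j$ are the products of $\det\Theta_0$ with a maximal minor of $\Omega$ and a maximal minor of $\Phi$. By Lemma \ref{sat}, $\det\Theta_0$ equals $d_r$ up to a unit. Hence the maximal minors of $\Omega$ generate $\Lambda$, and so do those of $\Phi$. Thus $\Omega$ is left invertible and $\Phi$ is right invertible over $\Lambda$. Since kernels are free, both can be completed to invertible matrices. So $\Theta$ is equivalent over $\Lambda$ to $\Theta_0\oplus0_{p\times q}$, and (B3) holds with $\Xi=D\oplus E_{\rho-q}$ and $\Xi'=\Theta_0$.

If $\mathfrak a=d_r\Lambda$, rescaling an identity $\sum g_jf_j=d_r$ gives the stated inequality. If the inequality holds, Wolff's theorem \cite[Theorem VIII.2.3]{Ga} shows that $h^3$ belongs to the ideal of $H^\infty$ generated by the $f_j/d_r$. Hence $\mathfrak a=d_r\Lambda$.
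\end{proof}

\section{The case of polynomial characteristic functions}

If $\Theta$ is a matrix polynomial, then $\rho$ is constant almost everywhere. The Smith form of $\Theta$ over $\mathbb C[z]$ provides a finite list of elementary divisors $(z-\lambda)^k$.

\begin{Corollary}\label{poly}
Let $T,T'$ be c.n.u.\ contractions whose characteristic functions are matrix polynomials.
\begin{enumerate}
\item[(i)] $T\approx T'$ if and only if they have the same $p,q,\rho$ and the same elementary divisors with $|\lambda|\le1$.
\item[(ii)] $T\sim T'$ if and only if they have the same $p,q,\rho$ and the same elementary divisors with $|\lambda|<1$.
\item[(iii)] $T$ is quasi-similar to $S^{(p)}\oplus M\oplus U\oplus S^{*(q)}$, where $M$ is the Jordan matrix with the elementary divisors in \textup{(ii)} and $U$ is the bilateral shift of multiplicity $\rho-q$. It is similar to this operator if and only if no elementary divisor has $|\lambda|=1$.
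\end{enumerate}
\end{Corollary}

\begin{proof}
The function $z-\lambda$ is a unit of $H^\infty$ exactly when $|\lambda|>1$, and a unit of $\Lambda$ exactly when $|\lambda|\ge1$. So the Smith form and Theorems \ref{sim} and \ref{qs} give sufficiency in (i) and (ii). Necessity in (ii) is contained in Theorem \ref{qs}.

For necessity in (i), an equivalence preserves the ideals of $H^\infty$ generated by the minors of each order. These ideals are generated by polynomials, and two polynomials generate the same ideal only if they have the same zeros in $\overline\D$, with multiplicities.

The first part of (iii) follows from Theorem \ref{model}. For the second, $\Theta_J$ is equivalent to a matrix polynomial with exactly the elementary divisors in (ii), and the argument for (i) applies.
\end{proof}

Theorem \ref{sim} also applies when the defect indices are infinite. For instance, it classifies up to similarity the contractions with monomial characteristic functions considered in \cite{FS}.

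\begin{Corollary}
Let $k\ge1$, and let $A,A'$ be operators which strictly decrease the norm of every nonzero vector. Then $S(z^kA)\approx S(z^kA')$ if and only if $X_0A=A'Y_0$ for some invertible operators $X_0,Y_0$.
\end{Corollary}

\begin{proof}
Suppose that $X_0,Y_0$ exist. Here $\cR(\zeta)$ and $\cR'(\zeta)$ are the whole domains of $A$ and $A'$. For small $\varepsilon$, the operators $(I-tA'^*A')^{1/2}Y_0|_{\cG_\varepsilon}$, $0\le t\le1$, are bounded below. So their ranges have the same codimension, and the constant equivalence is balanced.

Conversely, let $X(z^kA\oplus I)=(z^kA'\oplus I)Y$ be an equivalence, written in $2\times2$ blocks. Then $X_{11}A=A'Y_{11}$, and both $X_{12}$ and $Y_{21}$ vanish at $0$. The same holds for the inverse equivalence. Hence $X_{11}(0)$ and $Y_{11}(0)$ are invertible.
\end{proof}

We end by showing why Theorem \ref{qs} and Corollary \ref{poly} are restricted to finite defect indices. Without that restriction, polynomials of degree one already contain the classification problem for arbitrary operators.

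\begin{Proposition}
For an operator $A$ on $\ell^2$ with $\|A\|<1$, let $T_A=S(\frac13(z-A))$. Then $T_A\approx A\oplus U_\infty$. Consequently $T_A\approx T_{A'}$ if and only if $A\approx A'$, and $T_A\sim T_{A'}$ if and only if $A\sim A'$.
\end{Proposition}

\begin{proof}
We have $\Theta_A(z)=D_{A^*}(I-zA^*)^{-1}(z-A)D_A^{-1}$. So $\frac13(z-A)\oplus I$ is equivalent to $\Theta_A\oplus\frac12I\oplus I$. For small $\varepsilon$ we have $\cG_\varepsilon=\{0\}$, and $\rho=\rho'=\infty$. The equivalence is thus balanced, and Theorem \ref{sim} gives $T_A\approx A\oplus U_\infty$. The spectra of $A$ and $A'$ do not meet that of $U_\infty$, so every operator intertwining $A\oplus U_\infty$ with $A'\oplus U_\infty$ is diagonal. The remaining assertions follow.
\end{proof}

\end{document}
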